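\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,enumitem,stmaryrd}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\tuple}[1]{\left\langle #1 \right\rangle}
\newcommand{\tv}[1]{\llbracket #1 \rrbracket}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\IKP}{\mathrm{IKP}}
\newcommand{\CZF}{\mathrm{CZF}}
\newcommand{\IZF}{\mathrm{IZF}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\UP}{\mathrm{UP}}
\newcommand{\WCN}{\mathrm{WC}\text{-}\mathrm{N}}
\DeclareMathOperator{\dd}{def}

\begin{document}

\begin{frontmatter}
  \title{A proof of \texorpdfstring{$V = L$}{V = L} from Church's thesis and other anti-classical axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

  \begin{abstract}
    Wang showed that $\CZF + V = L$ is equiconsistent with $\CZF$ by building a special realisability model. We show that $V = L$ is in fact a theorem of the usual anti-classical extensions of $\CZF$. It follows from Church's thesis, already over intuitionistic Kripke--Platek set theory, from Brouwer's weak continuity principle, and from subcountability. Given powersets, it also follows from the uniformity principle. Hence $V = L$ can be added for free to every theory containing one of these principles, and it holds in the ordinary Kleene realisability universe over any ground model. The mere failure of excluded middle does not suffice over $\CZF$.
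  \end{abstract}
\end{frontmatter}

G\"odel's constructible hierarchy makes sense without excluded middle. Lubarsky \cite{lubarsky93} developed it in intuitionistic Zermelo--Fraenkel set theory, $\IZF$, and its basic theory is available already in intuitionistic Kripke--Platek set theory, $\IKP$; see Matthews and Rathjen \cite{matthews-rathjen24}, who also discuss earlier work of Crosilla. The axioms of $\IKP$ are extensionality, empty set, pairing, union, strong infinity, set induction, $\Delta_0$-separation and $\Delta_0$-collection. We use Lubarsky's definition
\[L_\alpha = \bigcup_{\beta \in \alpha} \dd(L_\beta), \qquad L = \bigcup_{\alpha \in \Ord} L_\alpha.\]
Here an ordinal is a transitive set of transitive sets, and $\dd(M)$ consists of the subsets of $M$ that are first-order definable in $(M, \in)$ from a finite, possibly empty, list of parameters in $M$.

\begin{theorem}[$\IKP$, \cite{lubarsky93,matthews-rathjen24}]
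  \label{thm:l-ikp}
  $L$ is a transitive class which contains $\omega$ and satisfies each axiom of $\IKP$.
\end{theorem}

For $\IKP$ and $\IZF$, relativising to $L$ shows that $V = L$ adds no consistency strength. This argument breaks down for constructive Zermelo--Fraenkel set theory, $\CZF$ (see \cite{aczel-rathjen10}), and for $\CZF(\mathcal{P}) = \CZF + \mathrm{Powerset}$. Both prove the exponentiation axiom $\mathrm{Exp}$, and yet:

\begin{theorem}[{\cite[Theorem 7.12]{matthews-rathjen24}}]
  $\CZF(\mathcal{P})$ does not prove that $\mathrm{Exp}$ holds in $L$.
\end{theorem}

Wang found another route for $\CZF$.

\begin{theorem}[\cite{wang26}]
  \label{thm:wang}
  $\CZF + V = L$ is equiconsistent with $\CZF$.
\end{theorem}

His proof starts from a realisability model in which every set is subcountable, and uses a priority construction to plant in it an $\omega$-sequence of pairwise incomparable ordinals. He leaves open the corresponding question for $\CZF(\mathcal{P})$ and for the power Kripke--Platek theory $\IKP(\mathcal{P})$. In related work \cite{wang-plump}, he uses incomparable plump ordinals to obtain, for any one given set $x$, a Heyting-valued model in which $\mathcal{P}(\check{x}) \in L$.

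We shall show that no special model is needed, because $V = L$ is \emph{provable} from each of the following familiar principles (see \cite{troelstra-vandalen88,rathjen06}). Below, $f$ and $g$ range over functions $\omega \to \omega$, and $d, k, m, n$ over $\omega$.
\begin{itemize}
  \item Church's thesis, $\CT$:
    \[\forall n \, \exists m \, \varphi(n, m) \rightarrow \exists d \, \forall n \, \bigl(\{d\}(n){\downarrow} \land \varphi(n, \{d\}(n))\bigr).\]
  \item Subcountability: every set is a surjective image of a subset of $\omega$.
  \item Brouwer's weak continuity principle, $\WCN$:
    \[\forall f \, \exists m \, \varphi(f, m) \rightarrow \forall f \, \exists k, m \, \forall g \, \bigl(g {\restriction} k = f {\restriction} k \rightarrow \varphi(g, m)\bigr).\]
  \item The uniformity principle, $\UP$: $\forall x \, \exists m \, \varphi(x, m) \rightarrow \exists m \, \forall x \, \varphi(x, m)$.
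\end{itemize}
We only use the schemes for bounded formulae $\varphi$, with parameters.

\begin{theorem}
  \label{thm:main}
  Each of the following theories proves $V = L$:
  \begin{enumerate}[label=(\alph*)]
    \item $\IKP + \CT$, and hence $\CZF + \CT$;
    \item $\CZF + \mathrm{Subcountability}$;
    \item $\IKP + \mathrm{Exp} + \WCN$, and hence $\CZF + \WCN$;
    \item $\IKP + \mathrm{Powerset} + \UP$, and hence $\IZF + \UP$.
  \end{enumerate}
\end{theorem}

Thus $V = L$ is a theorem both of the Russian and of the Brouwerian version of constructive set theory. By (b), it holds in Wang's model whether or not the priority construction is carried out. Theorem~\ref{thm:wang} and the two cases left open with it follow from (a) and known realisability results; see Section~\ref{sec:consistency}.

The last step of our proof is Wang's: if $L$ contains a family of incomparable levels $L_\alpha$ indexed by a set $X$, then every subset of $X$ can be read off from a single level. He has such a family for $X = \omega$, and subcountability reduces everything to that case. We construct one for every transitive $X$. The main observation is that a level which is not known to be inhabited supplies no parameters for definitions. A common consequence of the four principles, isolated in Section~\ref{sec:probe}, lets us exploit this to turn inclusions between levels into \emph{parameter-free} definitions. The construction then rests on a variant of the classical fact that a proper elementary substructure is never definable without parameters.

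\section{The probing set}
\label{sec:probe}

We work in $\IKP$ unless stated otherwise. Recall that $\IKP$ proves strong $\Sigma$-collection and $\Sigma$-recursion \cite{aczel-rathjen10,matthews-rathjen24}, so total $\Sigma$-definable operations may be used in bounded separation. A \emph{truth value} is a subset of $1 = \{\varnothing\}$. For a bounded formula $\theta$ we write $\tv{\theta} = \{a \in 1 : \theta\}$.

By a \emph{subsingleton} we mean a subset of $\omega$ with at most one element. A subsingleton $\pi$ \emph{omits a number} if $m \notin \pi$ for some $m \in \omega$; constructively this is not automatic. Call a set $P$ of subsingletons \emph{probing} if, for every $i \in \omega$ and every truth value $e$,
\begin{equation}
  \label{eq:probe}
  \forall \pi \in P \, \bigl(\text{$\pi$ omits a number} \lor (i \in \pi \rightarrow \varnothing \in e)\bigr) \ \rightarrow \ \varnothing \in e.
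\end{equation}
Taking $e = \varnothing$, we see that not every member of a probing set omits a number. Any set of subsingletons which includes a probing set is itself probing.

The next proof is a diagonal argument, in the spirit of the multi-valued fixed-point theorems of synthetic computability \cite{bauer17}.

\begin{proposition}
  \label{prop:probe}
  Each of the four theories in Theorem~\ref{thm:main} proves that a probing set exists.
\end{proposition}

\begin{proof}
  Given $i$ and $e$, let $\psi(\pi, 0)$ be the formula $i \in \pi \rightarrow \varnothing \in e$, and let $\psi(\pi, m + 1)$ be $m \notin \pi$. The premise of \eqref{eq:probe} then says $\forall \pi \in P \, \exists m \, \psi(\pi, m)$. Put $h(0) = i$ and $h(m + 1) = m$. For every $m$, the statement $\psi(\{h(m)\}, m)$ implies $\varnothing \in e$.

  For (d), let $P$ be the set of all subsingletons. For a set $x$ put $\pi_x = \{n \in \omega : x = \{n\}\}$. By $\UP$, the premise gives one $m$ with $\psi(\pi_x, m)$ for all $x$. Take $x = \{h(m)\}$.

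  For (c), let $P$ consist of the sets
  \[\pi_f = \{n \in \omega : \exists k \, (f(k) = n + 1 \land \forall j < k \ f(j) = 0)\}, \qquad f : \omega \to \omega.\]
  Applying $\WCN$ at the zero function, we obtain $k$ and $m$ such that $\psi(\pi_g, m)$ holds whenever $g$ begins with $k$ zeros. Take such a $g$ with $g(k) = h(m) + 1$.

  For (a) and (b), we first find a family $(U_d)_{d \in \omega}$ of relations on $\omega$ such that every total relation on $\omega$ includes some total $U_d$. Under $\CT$, let $U_d$ be the graph of the $d$-th partial recursive function. In $\CZF$, fullness gives a set $F$ of total relations on $\omega$ such that every total relation includes one of them. Subcountability gives $u \subseteq \omega$ and a surjection $q : u \to F$, and we put $U_d = \{(n, m) : d \in u \land (n, m) \in q(d)\}$.

  Now let $Y_d = \{m : (d, m + 1) \in U_d\}$, and let $P$ consist of the subsingletons
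  \[\pi_{d, i} = \{m \in Y_d : \forall k < m \ k \notin Y_d\} \cup \{m \in \omega : m = i \land Y_d = \varnothing\}\]
  for $d, i \in \omega$. Under the premise of \eqref{eq:probe}, the relation $R = \{(d, m) : \psi(\pi_{d, i}, m)\}$ is total. Take $d$ such that $U_d \subseteq R$ is total. If $m$ were the least element of $Y_d$, we would have $m \in \pi_{d, i}$, whereas $(d, m + 1) \in R$ says that $m \notin \pi_{d, i}$. By induction on $m$, it follows that $Y_d = \varnothing$. So $i \in \pi_{d, i}$, and totality forces $(d, 0) \in U_d \subseteq R$. Hence $\varnothing \in e$.
\end{proof}

\section{The stages and their ranks}

Enumerate the formulae with one free variable, and let $M^{(n)}$ be the subset of $M$ defined in $(M, \in)$ by the $n$-th of them, without parameters.

\begin{lemma}[$\IKP$]
  \label{lem:def}
  Let $M$ be any set.
  \begin{enumerate}[label=(\roman*)]
    \item $\varnothing, M \in \dd(M)$, and every element of $\dd(M)$ is a subset of $M$.
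    \item If $a \in \dd(M)$, then $M$ is inhabited or $a = M^{(n)}$ for some $n$.
    \item If $r$ is a truth value, then $\dd(r) = \{\varnothing, r\}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Part (i) is clear. For (ii), the list of parameters has length zero or positive length. For (iii), any $a \in r$ forces $r = 1$ and $a = \varnothing$. So a definable subset of $r$ has the form $\{a \in r : (1, \in) \vDash \varphi(\varnothing, \ldots, \varnothing)\}$, and satisfaction in $(1, \in)$ is decidable by induction on $\varphi$.
\end{proof}

A \emph{stage} is a set of the form $L_\alpha$. Stages are transitive. If $M = L_\alpha$, then $M \subseteq \dd(M) = L_{\alpha \cup \{\alpha\}}$, so $\dd(M)$ is a stage and $M \in L$. The union of a set of stages is a stage: collect suitable ordinals by strong $\Sigma$-collection and take their union. In particular each truth value $r = \bigcup \{L_1 : \varnothing \in r\}$ is a stage. For a set $F$ of stages we write
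\[[F] = \bigcup_{M \in F} \dd(M).\]
This is a stage, $F \subseteq [F]$, and \emph{every element of $[F]$ is a subset of some member of $F$}.

\begin{lemma}[$\IKP$]
  \label{lem:probe-in-l}
  If a probing set exists, then there is one which lies in $L$ and contains $\{m\}$ for every $m \in \omega$.
\end{lemma}

\begin{proof}
  Induction on $k \in \omega$ gives $k \in L_{k + 1}$ and $k \notin L_k$, so $\omega \cap L_k = k$. If $\pi$ is a subsingleton, then $N = \bigcup_{m \in \pi} L_{m + 1}$ is a stage, and
  \[\pi = \{m \in \omega : m \in N \land m + 1 \notin N\} \in L\]
  by Theorem~\ref{thm:l-ikp}. By $\Sigma$-collection, some stage $M$ includes the given probing set and contains every $\{m\}$. The subsingletons belonging to $M$ form the required set.
\end{proof}

Intuitionistic ranks need not be comparable, so we use the G\"odel--Gentzen translation of their comparison. Define
\[a \preceq b \quad \leftrightarrow \quad \forall a' \in a \ \neg \forall b' \in b \ \neg (a' \preceq b').\]
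For a transitive set $T$, this defines $\{b \in T : a \preceq b\}$ by $\Sigma$-recursion on $a$, and by set induction the relation does not depend on $T$. So $\preceq$ may be used in bounded separation. Write $a \prec b$ for $\neg (b \preceq a)$, and $a \approx b$ for $a \preceq b \land b \preceq a$.

\begin{lemma}[$\IKP$]
  \label{lem:rank}
  \leavevmode
  \begin{enumerate}[label=(\roman*)]
    \item The relation $\preceq$ is $\neg\neg$-stable and transitive, and $a \subseteq b$ implies $a \preceq b$. Each of $a \preceq b \prec c$ and $a \prec b \preceq c$ implies $a \prec c$.
    \item $a \preceq b$ if and only if $a' \prec b$ for all $a' \in a$. Moreover, $a \prec b$ if and only if $\neg\neg \exists b' \in b \ a \preceq b'$.
    \item $a \prec b$ implies $\dd(a) \preceq b$, and $a \preceq b$ implies $\dd(a) \preceq \dd(b)$.
    \item There is no sequence $(a_j)_{j \in \omega}$ with $a_{j + 1} \prec a_j$ for all $j$.
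  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) A universally quantified negation is stable. Reflexivity and transitivity follow by set induction on the left argument, and the other claims follow from these.

  (ii) By set induction on $a$ we prove, for all $b$, both
  \[a \preceq b \leftrightarrow \forall a' \in a \ \neg (b \preceq a') \qquad \text{and} \qquad b \preceq a \leftrightarrow \forall b' \in b \ \neg (a \preceq b').\]
  The first follows from the definition and the second equivalence for the elements of $a$. The second then follows from the definition and the first equivalence for $a$. Negating the second gives the description of $\prec$.

  (iii) If $a \prec b$ and $c \in \dd(a)$, then $c \preceq a \prec b$, so $\dd(a) \preceq b$ by (ii). If $a \preceq b$, then $a \prec \dd(b)$ because $b \in \dd(b)$, and the first claim applies.

  (iv) Given such a sequence, we show $\forall j \ \neg (a_j \preceq b)$ by set induction on $b$. If $a_j \preceq b$, then $a_{j + 1} \prec b$, which by (ii) contradicts the inductive hypothesis. Taking $b = a_0$ gives a contradiction.
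\end{proof}

We shall use the following consequences without comment. If $a \in b$, then $a \prec b$. A union is $\preceq b$ whenever all its terms are. If $M$ is a stage and $M \prec b$, then $M \subseteq \dd(M) \preceq b$. If $M \prec b$ for all $M \in F$, then $[F] \preceq b$.

Let $\dd^m$ be the $m$-th iterate of $\dd$, and put
\[J(M) = \bigcup_{m \in \omega} \dd^m(M), \qquad M^* = J(J(M)).\]
Both operations take stages to stages and are monotone for $\preceq$. For a stage $M$ and $j < m$ we have $\dd^j(M) \prec \dd^m(M) \prec J(M)$.

Finally, a single subset of $\omega$ can prevent a parameter-free definition from lowering the rank. Put $M^{(n, 0)} = M$ and $M^{(n, j + 1)} = (M^{(n, j)})^{(n)}$. Identifying $\omega \times \omega$ with $\omega$, define
\[\sigma(M) = \{(n, j) : M^{(n, j + 1)} \prec M^{(n, j)}\} \subseteq \omega.\]
Write $M \lhd N$ if $\sigma(M) = \sigma(N)$ and $M = N^{(n)}$ for some $n$.

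\begin{lemma}[$\IKP$]
  \label{lem:signature}
  If $M \lhd N$, then $M \approx N$.
\end{lemma}

\begin{proof}
  Let $M = N^{(n)}$. Then $M \subseteq N$, so $M \preceq N$. Also $M^{(n, j)} = N^{(n, j + 1)}$, so
  \[(n, j) \in \sigma(N) \ \leftrightarrow \ (n, j) \in \sigma(M) \ \leftrightarrow \ (n, j + 1) \in \sigma(N).\]
  If $M \prec N$, then $(n, 0) \in \sigma(N)$, and hence $(n, j) \in \sigma(N)$ for all $j$. This contradicts Lemma~\ref{lem:rank}(iv). Therefore $\neg\neg (N \preceq M)$, and $N \preceq M$ by stability.
\end{proof}

\section{The tuples and labels}

In this section and the next, $P$ is a fixed probing set containing every $\{m\}$.

Let $n \geq 2$, and let $H, M_0, \ldots, M_{n - 1}$ be stages. Extend the list by setting $M_m = \dd^m(H)$ for $m \geq n$. For $\pi \in P$ define
\begin{align*}
  s_j(\pi) & = \tv{\exists m < j \ m \in \pi}, & T_\pi & = \{s_0(\pi), \ldots, s_n(\pi)\}, \\
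  M_\pi    & = \bigcup_{m \in \pi} M_m,        & Q_\pi & = \dd(T_\pi) \cup \dd(M_\pi),
\end{align*}
and put
\[\tuple{M_0, \ldots, M_{n - 1}}_H = [\{Q_\pi : \pi \in P\}].\]
Since $s_0(\pi) = \varnothing$, Lemma~\ref{lem:def}(iii) gives $T_\pi = \bigcup_{j \leq n} \dd(s_j(\pi))$. So all these sets are stages. The elements of $T_\pi$ are subsets of $1 \subseteq \dd(H)$, whence $T_\pi \preceq \dd^2(H)$.

Informally, $\pi$ selects an entry of the list, and $T_\pi$ records which entry was selected. The ever taller entries $M_m$ for $m \geq n$ ensure that no single entry can absorb all the others.

\begin{lemma}
  \label{lem:tuple-bound}
  If $M_i \preceq H$ for all $i < n$, then $H \preceq \tuple{M_0, \ldots, M_{n - 1}}_H \prec H^*$.
\end{lemma}

\begin{proof}
  For $\pi = \{n\}$ we have $H \subseteq M_\pi \in Q_\pi$, and $Q_\pi$ belongs to the tuple. This gives the lower bound, as stages are transitive. For every $\pi$ we have $T_\pi, M_\pi \preceq J(H)$, so the tuple is $\preceq \dd^2(J(H)) \prec H^*$.
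\end{proof}

\begin{proposition}
  \label{prop:tuple}
  Suppose that $M'_i \preceq H$ for all $i < n$, and that
  \[\tuple{M_0, \ldots, M_{n - 1}}_H \subseteq \tuple{M'_0, \ldots, M'_{n - 1}}_H.\]
  Then for each $i < n$ there is $k$ with $M_i = (M'_i)^{(k)}$. In particular, $M_i \subseteq M'_i$.
\end{proposition}

\begin{proof}
  Fix $i < n$, and let $e = \tv{\exists k \ M_i = (M'_i)^{(k)}}$. By \eqref{eq:probe}, it suffices to show, for a given $\pi \in P$, that $\pi$ omits a number or that $i \in \pi$ implies $\varnothing \in e$.

  We use primes for the objects belonging to the second tuple. As $Q_\pi$ is an element of that tuple, $Q_\pi \subseteq Q'_\rho$ for some $\rho \in P$. So each of $T_\pi$ and $M_\pi$ lies in $\dd(T_\rho)$ or in $\dd(M'_\rho)$. In the following two situations, $\pi$ omits a number.
  \begin{enumerate}[label=(\Alph*)]
    \item $M_\pi \in \dd(T_\rho)$. Then $M_\pi \preceq \dd^2(H) \prec M_{n + 1}$, so $n + 1 \notin \pi$.
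    \item $M'_\rho$ is inhabited. Then $\rho = \{j\}$ for some $j$. With $\ell = \max\{j, n\}$, both $T_\rho$ and $M'_\rho = M'_j$ are $\preceq \dd^\ell(H)$. Hence $M_\pi \preceq \dd^\ell(H) \prec M_{\ell + 1}$, so $\ell + 1 \notin \pi$.
  \end{enumerate}
  If $M_\pi \in \dd(M'_\rho)$, then by Lemma~\ref{lem:def}(ii) either (B) holds or $M_\pi = (M'_\rho)^{(k)}$ for some $k$. If $T_\pi \in \dd(M'_\rho)$, then (B) holds, because $\varnothing \in T_\pi$. The only case left to consider is therefore
  \[M_\pi = (M'_\rho)^{(k)} \quad \text{and} \quad T_\pi \subseteq T_\rho.\]

  By finite choice, there is a map $f : \{0, \ldots, n\} \to \{0, \ldots, n\}$ with $s_j(\pi) = s_{f(j)}(\rho)$ for all $j \leq n$. If $f(j + 1) \leq f(j)$ for some $j < n$, then $s_{j + 1}(\pi) \subseteq s_j(\pi)$, and so $j \notin \pi$. Otherwise $f$ is strictly increasing, hence the identity. In that case, suppose $i \in \pi$. Then $s_{i + 1}(\rho) = s_{i + 1}(\pi) = 1$ and $s_i(\rho) = s_i(\pi) = \varnothing$, so $i \in \rho$. Thus $M_\pi = M_i$ and $M'_\rho = M'_i$, which gives $\varnothing \in e$.
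\end{proof}

An \emph{antichain} on a set $A$ is a function $a \mapsto M_a$ from $A$ to stages such that $M_a \subseteq M_b$ implies $a = b$. We next obtain a stage-valued label for each subset of $\omega$, although these subsets need not form a set.

\begin{proposition}
  \label{prop:labels}
  There are a stage $E$ and a $\Sigma$-definable operation $\Lambda$, which assigns to each $u \subseteq \omega$ a stage $\Lambda(u) \preceq E$, such that $\Lambda(u) \subseteq \Lambda(v)$ implies $u = v$.
\end{proposition}

\begin{proof}
  \emph{Truth values.} For a truth value $r$ put $\tau(r) = \tuple{\dd(r), \tv{r = \varnothing}}_2$, where $2 = L_2$. Both entries are $\preceq 2$, so $\tau(r) \prec 2^*$. Suppose $\tau(r) \subseteq \tau(r')$. By Proposition~\ref{prop:tuple}, $r \in \{\varnothing, r'\}$, and $r = \varnothing$ implies $r' = \varnothing$. Hence $r = r'$.

  \emph{Subsets.} Let $(M_a)_{a \in A}$ be an antichain, and put $H = 2^* \cup \bigcup_{a \in A} M_a$. For $u \subseteq A$ define
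  \[M^u = \bigl[\bigl\{\tuple{M_a, \tau(\tv{a \in u})}_H : a \in A\bigr\}\bigr].\]
  Then $M^u \preceq H^*$ by Lemma~\ref{lem:tuple-bound}. Suppose $M^u \subseteq M^v$ and $a \in A$. For some $b \in A$ we have
  \[\tuple{M_a, \tau(\tv{a \in u})}_H \subseteq \tuple{M_b, \tau(\tv{b \in v})}_H.\]
  Proposition~\ref{prop:tuple} gives $a = b$ and $\tv{a \in u} = \tv{a \in v}$. Hence $u = v$. In particular, we obtain an antichain on any set of subsets of $A$.

  \emph{Natural numbers.} Let $A = \{s_j(\pi) : j \in \omega, \ \pi \in P\}$, on which $\tau$ is an antichain. Let $F_n$ be the set of ranges of functions $n \to A$, and let $F = \bigcup_n F_n$. The previous step gives an antichain on $F$, and then one on $\{F_n : n \in \omega\}$.

  The map $n \mapsto F_n$ is injective. Indeed, suppose $F_n = F_k$ with $n < k$, and let $\pi \in P$. The set $\{s_0(\pi), \ldots, s_{k - 1}(\pi)\}$ is then the range of a function on $n$. By finite choice and the pigeonhole principle, $s_j(\pi) = s_{j'}(\pi)$ for some $j < j' < k$, so $j \notin \pi$. Thus every member of $P$ omits a number, which is impossible.

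  We therefore have an antichain on $\omega$. Apply the second step to it, and take $\Lambda(u) = M^u$ and $E = H^*$.
\end{proof}

For stages $H$ and $M$, write
\[W_H(M) = \tuple{M, \Lambda(\sigma(M))}_H.\]
Propositions~\ref{prop:tuple} and~\ref{prop:labels} show that
\begin{equation}
  \label{eq:wrap}
  \text{if $E, N \preceq H$ and $W_H(M) \subseteq W_H(N)$, then $M \lhd N$.}
\end{equation}

\section{The coding of arbitrary sets}

Fix a transitive set $X$. Proposition~\ref{prop:tuple} compares only tuples with the same subscript, so we first choose subscripts that depend on an element of $X$ only through its rank. Define stages
\[G_x = E \cup \bigcup_{z \in x} G_z^{**}, \qquad H_x = \bigcup \{G_v : v \in X \land v \preceq x\},\]
the former by $\Sigma$-recursion.

\begin{lemma}
  \label{lem:heights}
  Let $x, y \in X$. Then $E \subseteq H_x$. If $x \approx y$, then $H_x = H_y$. If $x \prec y$, then $H_x^{**} \preceq H_y$.
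\end{lemma}

\begin{proof}
  We prove the following for all $y$, by simultaneous set induction on $x$:
  \[x \preceq y \rightarrow G_x \preceq G_y, \qquad x \prec y \rightarrow G_x^{**} \preceq G_y.\]
  If $x \preceq y$, then each $z \in x$ satisfies $z \prec y$, so $G_z^{**} \preceq G_y$ by the inductive hypothesis. Since $E \subseteq G_y$, the first implication follows. Next, if $x \preceq w$ for some $w \in y$, then the first implication gives $G_x^{**} \preceq G_w^{**} \subseteq G_y$. As $\preceq$ is stable, Lemma~\ref{lem:rank}(ii) now yields the second.

  Consequently $E \subseteq G_x \subseteq H_x \preceq G_x$ for $x \in X$. This gives the first and third claims, and the second is immediate from the definition of $H_x$.
\end{proof}

We define a stage $K_x$ for $x \in X$ by $\Sigma$-recursion, together with some auxiliary objects:
\begin{align*}
  B_x      & = \bigl[\{W_{H_x}(K_z) : z \in x\}\bigr], \\
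  u_{x, z} & = \{n \in \omega : W_{H_x}(K_z) \in B_x^{(n)}\} \qquad \text{for $z \in x$}, \\
  t_x      & = \{n \in \omega : \forall z \in x \ n \in u_{x, z}\}, \\
  C_x      & = \bigl[\bigl\{\tuple{K_z, \Lambda(\sigma(K_z)), \Lambda(u_{x, z})}_{H_x} : z \in x\bigr\}\bigr], \\
  K_x      & = \tuple{B_x, C_x, \Lambda(t_x)}_{H_x^*}.
\end{align*}
The stage $B_x$ lists the codes of the elements of $x$. The labels $u_{x, z}$ record which formulae each code satisfies in $B_x$, and $t_x$ records which formulae all of them satisfy.

\begin{lemma}
  \label{lem:code-bound}
  Let $x, y \in X$. Then $K_z \preceq H_x$ for all $z \in x$, and
  \[B_x, C_x, \Lambda(t_x) \preceq H_x^*, \qquad H_x \preceq K_x \prec H_x^{**}.\]
  Moreover, $K_x \approx K_y$ implies $x \approx y$.
\end{lemma}

\begin{proof}
  We prove the bounds by set induction on $x$. For $z \in x$, Lemma~\ref{lem:heights} gives $K_z \prec H_z^{**} \preceq H_x$. All labels are $\preceq E \subseteq H_x$. So, by Lemma~\ref{lem:tuple-bound}, the tuples used in $B_x$ and $C_x$ are $\prec H_x^*$, and hence $B_x, C_x \preceq H_x^*$. Another application of that lemma gives the bounds on $K_x$.

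  If $x \prec y$, then $K_x \prec H_x^{**} \preceq H_y \preceq K_y$. So $K_y \preceq K_x$ implies $y \preceq x$ by stability, and likewise with $x$ and $y$ exchanged.
\end{proof}

\begin{proposition}
  \label{prop:code}
  For $x, y \in X$, if $K_x \lhd K_y$, then $x = y$.
\end{proposition}

\begin{proof}
  We show by set induction on $x \in X$ that, for all $y \in X$, each of $K_x \lhd K_y$ and $K_y \lhd K_x$ implies $x = y$. The inductive hypothesis gives
  \begin{equation}
    \label{eq:ih}
    \forall z \in x \ \forall w \in y \ \bigl((K_z \lhd K_w \lor K_w \lhd K_z) \rightarrow z = w\bigr).
  \end{equation}
  This is all we shall use, and it is symmetric in $x$ and $y$. So we may assume $K_x \lhd K_y$.

  By Lemmas~\ref{lem:signature} and~\ref{lem:code-bound} we have $x \approx y$. Thus $H_x$ and $H_y$ are the same stage $H$. Since $K_x \subseteq K_y$, Propositions~\ref{prop:tuple} and~\ref{prop:labels} give
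  \[B_x = B_y^{(n)} \text{ for some $n$}, \qquad C_x \subseteq C_y, \qquad t_x = t_y.\]
  Here and below, Lemma~\ref{lem:code-bound} supplies the bounds that Proposition~\ref{prop:tuple} requires.

  Let $z \in x$. Since $C_x \subseteq C_y$, there is $w \in y$ with
  \[\tuple{K_z, \Lambda(\sigma(K_z)), \Lambda(u_{x, z})}_H \subseteq \tuple{K_w, \Lambda(\sigma(K_w)), \Lambda(u_{y, w})}_H.\]
  Hence $K_z \lhd K_w$ and $u_{x, z} = u_{y, w}$. By \eqref{eq:ih}, $z = w$. This shows that $x \subseteq y$, and that $u_{x, z} = u_{y, z}$ for all $z \in x$.

  For every $z \in x$ we also have $W_H(K_z) \in B_x = B_y^{(n)}$, so $n \in u_{y, z} = u_{x, z}$. Therefore $n \in t_x = t_y$.

  Now let $w \in y$. Since $n \in t_y$, we have $W_H(K_w) \in B_y^{(n)} = B_x$. So $W_H(K_w) \subseteq W_H(K_z)$ for some $z \in x$. By \eqref{eq:wrap} and \eqref{eq:ih}, $w = z$. Thus $y \subseteq x$ as well.
\end{proof}

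\begin{theorem}[$\IKP$]
  \label{thm:probe-vl}
  If a probing set exists, then $V = L$.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:probe-in-l}, we may take $P \in L$. We show $a \in L$ by set induction on $a$. If every element of $a$ is in $L$, then $\Sigma$-collection gives a stage $X \supseteq a$. Carry out the construction above for this $X$, and put
  \[H = E \cup \bigcup_{x \in X} K_x, \qquad A_x = W_H(K_x) \quad \text{for $x \in X$}.\]
  By \eqref{eq:wrap} and Proposition~\ref{prop:code}, the function $x \mapsto A_x$ is an antichain on $X$.

  This function was defined explicitly from $X$ and $P$, by bounded separation, $\Sigma$-replacement and $\Sigma$-recursion. Property \eqref{eq:probe} was used only to verify its behaviour, never to show that an object exists. It is therefore the value at $(X, P)$ of a $\Sigma$-definable operation which $\IKP$ proves to be defined for every transitive $X$ and every set $P$ of subsingletons. Since $X, P \in L$, Theorem~\ref{thm:l-ikp} and the upward absoluteness of $\Sigma$-formulae show that the function belongs to $L$.

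  Finally, $N = [\{A_x : x \in a\}]$ is a stage, so $N \in L$. If $x \in a$, then $A_x \in N$. Conversely, if $x \in X$ and $A_x \in N$, then $A_x \subseteq A_y$ for some $y \in a$, whence $x = y \in a$. Thus
  \[a = \{x \in X : A_x \in N\},\]
  and $a \in L$ by $\Delta_0$-separation in $L$.
\end{proof}

Theorem~\ref{thm:main} follows from Proposition~\ref{prop:probe} and Theorem~\ref{thm:probe-vl}.

\section{The consistency results}
\label{sec:consistency}

If a theory $T$ extends one of the theories in Theorem~\ref{thm:main}, then $T + V = L$ has exactly the same theorems as $T$. In particular, $T$ proves $\Ord \subseteq L$, and it proves that each of its own axioms holds in $L$. Likewise, any interpretation that validates $\IKP + \CT$ validates $V = L$. This applies to the Kleene realisability universe of McCarty \cite{mccarty86}, however many non-constructible sets the ground model contains.

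\begin{corollary}
  \leavevmode
  \begin{enumerate}[label=(\roman*)]
    \item Let $T$ be $\CZF$, $\CZF$ with the regular extension axiom, $\CZF(\mathcal{P})$ or $\IZF$. Then $T + \CT + \UP + V = L$ is equiconsistent with $T$.
    \item $\IKP(\mathcal{P}) + V = L$ is equiconsistent with $\IKP(\mathcal{P})$.
    \item $\CZF + V = L$, together with Brouwer's continuous choice and the fan theorem, is $\Pi^0_2$-conservative over $\CZF$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  (i) Kleene realisability interprets $T + \CT + \UP$ in $T$. See \cite{mccarty86} for $\IZF$, \cite{rathjen06} for the first two theories, and \cite{berg-moerdijk11} for the preservation of the powerset axiom. Now apply Theorem~\ref{thm:main}(a).

  (ii) The theory $\IKP(\mathcal{P})$ is contained in $\CZF(\mathcal{P})$, and the latter is conservative over it for $\Pi_2^{\mathcal{P}}$-sentences \cite{rathjen12}. So the two are equiconsistent, and (i) applies.

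  (iii) Without $V = L$, this is Rathjen's theorem \cite{rathjen05}. Continuous choice implies $\WCN$, so Theorem~\ref{thm:main}(c) applies.
\end{proof}

One might hope to replace the probing set by the bare negation of
\[\mathrm{LEM}_0 : \quad \forall r \subseteq 1 \ (r = \varnothing \lor r = 1).\]
Over $\CZF$ this is impossible, even with full separation.

\begin{proposition}
  If $\mathrm{ZF}$ is consistent, then so is
  \[\CZF + \mathrm{Separation} + \neg \mathrm{LEM}_0 + \neg (V = L).\]
\end{proposition}

\begin{proof}
  Work in a model of $\mathrm{ZF}$ with a non-constructible real $c$. Lubarsky \cite[Section 2]{lubarsky05} constructs a Kripke model of $\CZF + \mathrm{Separation}$ whose nodes are the ordinals and whose objects are the Kripke sets that are hereditarily constant from some node on. Thus each object is eventually equal to the constant copy $\check{b}$ of some ground set $b$. By induction on formulae, a node forces a $\Delta_0$-statement about constant copies exactly when that statement is true of the originals.

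  At each node $\kappa$ there is a truth value which is empty at $\kappa$ and equals $1$ from $\kappa + 1$ on. So no node forces $\mathrm{LEM}_0$.

  Over $\IKP$, the formula $x \in L$ is equivalent to $\exists w \ \theta(w, x)$ for a $\Delta_0$-formula $\theta$. If some node forced $\check{c} \in L$, then a later node would force $\theta(\check{b}, \check{c})$ for some ground set $b$. Then $\theta(b, c)$ would be true, contrary to $c \notin L$. So no node forces $V = L$ either.
\end{proof}

The truth values in this model do not form a set, so the argument does not extend to $\IZF$. We have not been able to decide whether $\IZF + \neg \mathrm{LEM}_0$ proves $V = L$.

\end{document}
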